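\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\inv}{inv}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Pol}{\Lambda\langle z\rangle}
\newcommand{\Ser}{\Lambda\langle\!\langle z\rangle\!\rangle}
\newcommand{\Rat}{\mathcal{R}}
\newcommand{\Fts}{F_{\mathrm{ts}}}

\title{Free two-sided skew braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the free two-sided skew brace on any set $X$. Its elements are the triples made of two elements of the free group on $X$ and a non-commutative rational series, subject to linear equations between their Fox derivatives. This extends Letourmy's description of free commutative skew braces to the whole two-sided variety. It follows that free two-sided skew braces contain the free wires, are residually of $p$-power order for every prime $p$, and in finite rank have a word problem solvable in polynomial time. We also construct the skew brace of fractions of an arbitrary wire, and determine which wires embed in a two-sided skew brace.
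\end{abstract}

\maketitle

\section{Introduction}

Drinfeld~\cite{Dri} proposed to study the Yang--Baxter equation through its set-theoretic solutions. The non-degenerate ones are governed by the \emph{braces} of Rump~\cite{Rum} in the involutive case, and by the \emph{skew braces} of Guarnieri and Vendramin~\cite{GV} in general.

A skew brace is a set with two group operations $\star$ and $\circ$ satisfying the first of the laws
\begin{equation}\label{eq:distrib}
u\circ(v\star w)=(u\circ v)\star u^{-1}\star(u\circ w),\qquad
(v\star w)\circ u=(v\circ u)\star u^{-1}\star(w\circ u),
\end{equation}
where inverses are taken for $\star$. It is \emph{two-sided} if it satisfies both. The two-sided variety contains all groups, all radical rings, and all \emph{commutative} skew braces, meaning those in which $\circ$ is commutative. Its structure was investigated by Nasybullov~\cite{Nas} and Trappeniers~\cite{Tra}, and more recently by Sciandra~\cite{Sci}.

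Orza~\cite{Orz} presented the free skew brace as a quotient of a recursively defined free group. Models in which one can compute have been given for free radical rings, going back to Cohn~\cite{Coh}, and for free right nilpotent skew braces~\cite{JLPTV}. The work closest to ours is that of Letourmy~\cite{Let}. He studies \emph{wires}, which satisfy~\eqref{eq:distrib} but need not have inverses for $\circ$, and presents the free wire as a quotient of a free group. Using Fox calculus, he identifies the free commutative wire with a set of polynomials. His main theorem describes the free commutative skew brace as the set of fractions of these polynomials. Both the polynomial model and the passage to fractions rely on the commutativity of $\circ$.

Here we remove this hypothesis. Let $F$ be the free group on $X$, let $g\mapsto\bar g$ be its abelianization, and let $\Lambda=\mathbb{Z}[\bar x^{\pm1}:x\in X]$. We consider the ring $\Rat$ of rational series over $\Lambda$, in non-commuting variables $z_x$, that can be evaluated in $\Lambda$ at the point $z_x=\bar x-1$ (Definition~\ref{def:rat}). Write $\chi$ for this evaluation and $\varepsilon$ for the constant term. Our main result, Theorem~\ref{thm:main}, says that the free two-sided skew brace on $X$ is
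\[
\bigl\{(g,h,f)\in F\times F\times\Rat:\ \varepsilon(f)=1,\ \chi(\partial_xf)=D_xg,\ \chi(\partial^*_xf)=D_xh\ \text{ for all }x\bigr\}.
\]
Here $D_x$ is the abelianized Fox derivative, while $\partial_x$ and $\partial_x^*$ remove a final and an initial letter $z_x$ respectively. The free wire consists of the triples in which $f$ is a polynomial. We deduce that the word problem is solvable in polynomial time for finite $X$ (Corollary~\ref{cor:word}), and that quotients of $p$-power order separate elements (Corollary~\ref{cor:res}).

The passage to fractions can also be carried out with no hypothesis at all. Earlier constructions require commutativity~\cite{Let} or an Ore condition~\cite{BMR}. Theorem~\ref{thm:fractions} constructs the universal two-sided skew brace of any wire $W$. It shows that $W$ embeds in a two-sided skew brace if and only if a certain ring $I(W)$ embeds in a radical ring.

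To prove the main theorem we attach an algebra to each wire, and show that for the free two-sided skew brace it is a universal localization of a free $\Lambda$-algebra. The essential point is that this localization embeds in the ring of power series (Theorem~\ref{thm:loc}). For localization at a single point, such embeddings are known over principal ideal domains~\cite{DS,FV} and commutative B\'ezout domains~\cite{AD}, and they can fail over non-commutative rings~\cite{She}. We have to localize at two points, over a ring which is not B\'ezout. Both laws~\eqref{eq:distrib} are used throughout, and we make no claim about one-sided skew braces.

Section~\ref{sec:wires} relates wires to algebras and constructs skew braces of fractions. Section~\ref{sec:rat} studies the ring $\Rat$. Section~\ref{sec:free} describes the free wire and the free two-sided skew brace, and draws the consequences.

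\section{Wires}\label{sec:wires}

\begin{definition}
A \emph{wire} is a set $W$ with a group operation $\star$ and an associative operation $\circ$ satisfying~\eqref{eq:distrib}. A morphism is a map preserving both operations, and an \emph{ideal} is the kernel of a morphism.
\end{definition}

The neutral element $e$ of $\star$ is then neutral for $\circ$. Two-sided skew braces are the wires whose monoid $W_\circ=(W,\circ)$ is a group. A group $G$ gives a \emph{trivial} skew brace, with $g\star h=g\circ h=gh$, and an \emph{almost trivial} one, with $g\star h=h\circ g=gh$.

\begin{notation}
We follow~\cite{Let}. In a wire, $\circ$ is performed before $\star$, the inverses of $u$ for $\star$ and $\circ$ are $u^{-1}$ and $u'$, and subgroups and commutators refer to $\star$. With $[u,v,w]=u\star v^{-1}\star w$, the laws~\eqref{eq:distrib} say that $\circ$ distributes on both sides over this ternary operation. We let $W^2$ be the subgroup generated by all $u^{-1}\star u\circ v\star v^{-1}$, and $W^2_\op$ the one generated by all $u^{-1}\star v\circ u\star v^{-1}$.
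\end{notation}

The following is proved in~\cite[Section~2 and Proposition~3.1]{Let}. For skew braces, its last assertion is due to Trappeniers~\cite[Lemma~4.1]{Tra}.

\begin{proposition}\label{pro:known}
In a wire $W$, the subgroups $W^2$ and $W^2_\op$ are ideals. The quotient $W/W^2$ is a trivial skew brace and $W/W^2_\op$ is an almost trivial one. Moreover, $W^2$ and $W^2_\op$ centralize each other.
\end{proposition}

We put
\[
K(W)=W^2\star W^2_\op,\qquad I(W)=W^2\cap W^2_\op,\qquad A(W)=W/K(W).
\]
Both operations induce the same commutative group law on $A(W)$. We write it multiplicatively and denote the class of $u$ by $\bar u$. The ideal $I(W)$ is central in $K(W)$. The quotient $W/I(W)$ is the fibre product of $W/W^2$ and $W/W^2_\op$ over $A(W)$, so it is a skew brace; compare~\cite[Section~3]{Tra}.

\begin{definition}\label{def:U}
Let $A$ be a commutative group and $\Lambda=\mathbb{Z}[A]$. A \emph{biaugmented algebra} is a unital associative $\Lambda$-algebra $E$ with two $\Lambda$-algebra morphisms $\varepsilon,\chi\colon E\to\Lambda$. We equip the set
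\[
U(E)=\{f\in E:\varepsilon(f)=1,\ \chi(f)\in A\}
\]
with the operations $f\star f_1=f+\chi(f)(f_1-1)$ and $f\circ f_1=ff_1$.
\end{definition}

This is an instance of a construction in~\cite[Section~2]{Let}. The operation $\star$ is a group law, with neutral element $1$ and inverse $\inv_\star(f)=1-\chi(f)^{-1}(f-1)$. We have
\[
[f,f_1,f_2]=f+\chi(f)\chi(f_1)^{-1}(f_2-f_1).
\]
Since $\Lambda$ is central, $U(E)$ is a wire. Inside an algebra, $f^{-1}$ will always mean the multiplicative inverse.

Conversely, let $W$ be a wire and take $A=A(W)$. Write $\langle u\rangle$ for the basis elements of the monoid algebra $\Lambda[W_\circ]$, and set
\[
r(u,v,w)=\langle[u,v,w]\rangle-\langle u\rangle-\bar u\bar v^{-1}(\langle w\rangle-\langle v\rangle).
\]
As $\langle s\rangle r(u,v,w)\langle t\rangle=r(s\circ u\circ t,s\circ v\circ t,s\circ w\circ t)$, the $\Lambda$-span of these elements is a two-sided ideal.

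\begin{definition}
We let $E(W)$ be the quotient of $\Lambda[W_\circ]$ by this ideal, and $j(u)$ the class of $\langle u\rangle$. The algebra $E(W)$ is biaugmented by $\varepsilon(j(u))=1$ and $\chi(j(u))=\bar u$.
\end{definition}

\begin{proposition}\label{pro:lin}
The map $j\colon W\to U(E(W))$ is a surjective wire morphism with kernel $[K,K]$, where $K=K(W)$.
\end{proposition}

\begin{proof}
Put $d(u)=j(u)-1$. The relations $r(u,e,w)=0$ read
\begin{equation}\label{eq:cocycle}
d(u\star w)=d(u)+\bar u\,d(w),
\end{equation}
so $j$ is a morphism. They imply $d([u,v,w])=d(u)+\bar u\bar v^{-1}(d(w)-d(v))$, which is the general relation. Hence $\ker\varepsilon$ is the $\Lambda$-module presented by the generators $d(u)$ and the relations~\eqref{eq:cocycle}. For any group and any normal subgroup $K$ with quotient $A$, the module with this presentation fits in Crowell's exact sequence~\cite{Cro}, which here is
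\[
0\longrightarrow K/[K,K]\xrightarrow{\ k\,\mapsto\, d(k)\ }\ker\varepsilon\xrightarrow{\ d(u)\,\mapsto\,\bar u-1\ }\Lambda .
\]
This gives the kernel of $j$. The last map is $\chi$. Given $f\in U(E(W))$, choose $u$ with $\bar u=\chi(f)$. By exactness $f-j(u)=d(k)$ for some $k\in K$, and then $f=j(k\star u)$.
\end{proof}

We turn to fractions. On the commutative group $I=I(W)$ we write $+$ for $\star$, and we define $ik=i\circ k-i-k$. For $u\in W$ and $i\in I$ we put
\[
\bar u\,i=u\star i\star u^{-1},\qquad L_ui=u\circ i\star u^{-1},\qquad R_ui=i\circ u\star u^{-1}.
\]
Since $K(W)$ centralizes $I$, the first formula makes $I$ a $\Lambda$-module.

\begin{lemma}\label{lem:action}
For $i,k\in I$ and $u,v\in W$,
\begin{equation}\label{eq:product}
(i\star u)\circ(k\star v)=(ik+R_vi+L_uk)\star u\circ v.
\end{equation}
The rules $j(u)i=L_ui$ and $i\,j(u)=R_ui$ make $E(W)\oplus I$ an associative $\Lambda$-algebra, in which $E(W)$ is a unital subalgebra and $I$ is an ideal.
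\end{lemma}

\begin{proof}
By~\eqref{eq:distrib}, the formulas for $L_u$ and $R_u$ define endomorphisms of the whole group $(W,\star)$. These preserve $I$ and induce the identity on $A(W)$, so they are $\Lambda$-linear on $I$. For $k\in I$ we have $L_ki=i+ki$ and $R_ki=i+ik$. Hence the product of $I$ is $\Lambda$-bilinear. Next,
\[
L_{u\star v}i=u\circ i\star i^{-1}\star v\circ i\star v^{-1}\star u^{-1}
=L_ui\star u\star(L_vi-i)\star u^{-1},
\]
and likewise for $R$. Thus
\begin{equation}\label{eq:LR}
L_{u\star v}=L_u+\bar u(L_v-1),\qquad R_{u\star v}=R_u+\bar u(R_v-1).
\end{equation}
By~\eqref{eq:distrib}, the left side of~\eqref{eq:product} is $R_{k\star v}i\star L_uk\star u\circ v$. By~\eqref{eq:LR}, $R_{k\star v}i=ik+R_vi$. This proves~\eqref{eq:product}.

Now expand $(i\star u)\circ(k\star v)\circ(l\star w)$ in both ways using~\eqref{eq:product}. Setting two of $i,k,l$ equal to zero gives
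\[
L_{u\circ v}=L_uL_v,\qquad R_{v\circ w}=R_wR_v,\qquad L_uR_w=R_wL_u.
\]
Setting one of them equal to zero then gives
\[
L_u(kl)=(L_uk)l,\qquad (R_vi)l=i(L_vl),\qquad R_w(ik)=i(R_wk),
\]
and what remains is $(ik)l=i(kl)$. So $\Lambda[W_\circ]\oplus I$ is an associative algebra. By~\eqref{eq:LR}, both actions on $I$ factor through $E(W)$.
\end{proof}

A ring, not necessarily unital, is \emph{radical} if it is a group under $a\circ b=a+b+ab$. If $B$ is a two-sided skew brace, then $I(B)$ is a radical ring. Radical rings form a variety, so every ring $I$ has a universal morphism $\iota\colon I\to\hat I$ to a radical ring, and $\iota(I)$ generates $\hat I$ as a radical ring.

\begin{lemma}\label{lem:hull}
Let $I$ be a ring.
\begin{enumerate}
\item The set $\iota(I)$ generates $\hat I$ as a right ideal, and also as a left ideal.
\item Suppose that $E\oplus I$ is a $\Lambda$-algebra with unital subalgebra $E$ and ideal $I$. Then $E\oplus\hat I$ has a structure of the same kind, extending the product of $\hat I$, for which $\mathrm{id}\oplus\iota$ is an algebra morphism.
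\end{enumerate}
\end{lemma}

\begin{proof}
We use square-zero extensions, as is customary for universal localizations~\cite[Chapter~4]{Sch}. If $M$ is an $\hat I$-bimodule, the ring $\hat I\oplus M$ with $M^2=0$ is radical. A derivation $d\colon I\to M$ amounts to a ring morphism $(\iota,d)\colon I\to\hat I\oplus M$. So there is a unique derivation $\hat d\colon\hat I\to M$ with $\hat d\iota=d$.

Take the left action on $M$ to be zero. We find that every morphism of right $I$-modules from $I$ to a right $\hat I$-module $M$ extends uniquely to a morphism of right $\hat I$-modules $\hat I\to M$. Uniqueness, applied to the quotient of $\hat I$ by the right ideal generated by $\iota(I)$, shows that this quotient is zero. By symmetry we obtain (1).

For $f\in E$, left multiplication by $f$ on $I$ extends uniquely to an additive map $\hat L_f$ of $\hat I$ with $\hat L_f(ab)=\hat L_f(a)b$. Right multiplication extends similarly to $\hat R_f$. By uniqueness, these define a left and a right unital action of $E$.

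The identity $\hat R_f(a)b=a\hat L_f(b)$ holds for $a,b\in\iota(I)$. It is preserved when $a$ is multiplied on the left, or $b$ on the right, by an element of $\hat I$. By (1) it holds in general. The maps $\hat L_f\hat R_{f_1}$ and $\hat R_{f_1}\hat L_f$ agree on $\iota(I)$, and both send $ab$ to $\hat L_f(a)\hat R_{f_1}(b)$. By (1) they are equal. Hence $E\oplus\hat I$ is an associative ring. Finally, for $f\in\Lambda$ the derivation $\hat L_f-\hat R_f$ vanishes on $\iota(I)$, hence on $\hat I$. So $\Lambda$ is central.
\end{proof}

By Lemmas~\ref{lem:action} and~\ref{lem:hull}, each wire $W$ gives a $\Lambda$-algebra $E(W)\oplus\hat I$, where $I=I(W)$. The products below are taken there.

\begin{thm}\label{thm:fractions}
Let $W$ be any wire. Let $B(W)$ be the set of pairs $(a\mid u)$, with $a\in\hat I$ and $u\in W$, subject to $(a+\iota(k)\mid u)=(a\mid k\star u)$ for $k\in I$. Then
\begin{align*}
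(a\mid u)\star(b\mid v)&=(a+\bar ub\mid u\star v),\\
(a\mid u)\circ(b\mid v)&=(ab+a\,j(v)+j(u)b\mid u\circ v)
\end{align*}
make $B(W)$ a two-sided skew brace. Every morphism from $W$ to a two-sided skew brace factors uniquely through $\eta\colon u\mapsto(0\mid u)$, and $\ker\eta=\ker\iota$.

In particular, $W$ embeds in a two-sided skew brace if and only if the ring $I(W)$ embeds in a radical ring.
\end{thm}

\begin{proof}
Extend $\varepsilon$ and $\chi$ by zero on $\hat I$. The map $(a,u)\mapsto(j(u)+a,u)$ identifies $\hat I\times W$ with the fibre product of the wires $U(E(W)\oplus\hat I)$ and $W$ over $U(E(W))$. So $\hat I\times W$ is a wire under the stated formulas.

The pairs $(-\iota(k),k)$ form a normal subgroup, since $\iota$ is $\Lambda$-linear, and $B(W)$ is the quotient group. To see that $\circ$ descends, note that
\[
(j(k)-1)b=\iota(k)b,\qquad b(j(k)-1)=b\,\iota(k)\qquad(k\in I,\ b\in\hat I).
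\]
Indeed these hold for $b\in\iota(I)$, and Lemma~\ref{lem:hull}(1) applies. As $j(k\star u)=j(u)+j(k)-1$, we obtain
\begin{align*}
(a+\iota(k),u)\circ(b,v)&=(c+\iota(R_vk),\ u\circ v),\\
(a,k\star u)\circ(b,v)&=(c,\ R_vk\star u\circ v),
\end{align*}
where $c=ab+a\,j(v)+j(u)b+\iota(k)b$. These two pairs are equivalent. The same computation, with $L_v$, applies to multiplication by $(b,v)$ on the left. Thus $B(W)$ is a wire, and $\eta$ is a morphism with kernel $\ker\iota$.

The projection $B(W)\to W/I$ has kernel $\{(a\mid e)\}\cong\hat I$. Both $\hat I$ and $W/I$ are groups under $\circ$, so $B(W)$ is a two-sided skew brace. As such it is generated by $\eta(W)$, because $\iota(I)$ generates the radical ring $\hat I$. This gives the uniqueness of factorizations.

For existence, let $\varphi\colon W\to B$ be a morphism to a two-sided skew brace. Its restriction $I\to I(B)$ extends to a ring morphism $\hat\varphi\colon\hat I\to I(B)$. The identities
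\[
\hat\varphi(\bar ua)=\overline{\varphi(u)}\,\hat\varphi(a),\qquad
\hat\varphi(j(u)a)=L_{\varphi(u)}\hat\varphi(a),\qquad
\hat\varphi(a\,j(u))=R_{\varphi(u)}\hat\varphi(a)
\]
hold on $\iota(I)$. The first two are preserved by right multiplication of $a$ and the third by left multiplication, so they hold on $\hat I$. By~\eqref{eq:product} in $B$, the map $(a\mid u)\mapsto\hat\varphi(a)\star\varphi(u)$ is the required morphism.
\end{proof}

\begin{remark}
If $W$ is commutative, the universal property identifies $B(W)$ with the skew brace of fractions of~\cite{Let}. For the free commutative wire, it is therefore the free commutative skew brace constructed there. A commutative wire embeds in $B(W)$ as soon as $W_\circ$ is cancellative. The next example shows that this fails in general.
\end{remark}

\begin{example}
Consider the rational Lie algebra with basis $x_1,x_2,x_3$ and brackets $[x_i,x_{i+1}]=x_{i+2}$, indices being taken modulo $3$. Let $I$ be the non-unital subring of its enveloping algebra generated by the $x_i$, and let $W=(I,+,\circ)$. The enveloping algebra is an Ore domain, so $W_\circ\cong1+I$ embeds in a group. But $I=I^2$, so $I(W)=I$. Moreover $\hat I$ is a finitely generated right ideal of $\mathbb{Z}\oplus\hat I$, equal to its square. By Nakayama's lemma $\hat I=0$, so $B(W)$ has one element.
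\end{example}

\section{Rational series}\label{sec:rat}

\begin{notation}
From now on $X$ is a set, $F$ is the free group on $X$, $N=[F,F]$, $A=F/N$ and $\Lambda=\mathbb{Z}[A]$. We write $\bar g$ for the image of $g\in F$ in $A$, and $y_x=\bar x-1$. We denote by $\Pol\subset\Ser$ the algebras of polynomials and of power series in non-commuting variables $(z_x)_{x\in X}$. The constant term is denoted by $\varepsilon$. The algebra $\Pol$ is biaugmented by $\varepsilon$ and $\chi\colon z_x\mapsto y_x$.

A \emph{linear matrix} is a finite sum $S=\sum_xS_xz_x$, where the $S_x$ are matrices over $\Lambda$. For a word $\omega=x_1\cdots x_k$ and square $S$, we put $S_\omega=S_{x_1}\cdots S_{x_k}$.
\end{notation}

\begin{definition}\label{def:rat}
A square linear matrix $S$ is \emph{admissible} if $1-\chi(S)=1-\sum_xy_xS_x$ is invertible over $\Lambda$. We let $\Rat\subset\Ser$ be the set of series
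\begin{equation}\label{eq:real}
f=c+\alpha(1-S)^{-1}\beta,
\end{equation}
where $c\in\Lambda$, $\alpha$ is a row over $\Lambda$, $S$ is admissible and $\beta$ is a linear column. We call $(c,\alpha,S,\beta)$ a \emph{realization} of $f$.
\end{definition}

Over a field one simplifies a realization by passing to an invariant subspace. Over $\Lambda$, an invariant submodule need not be projective. We cover it by a free module instead, and the next lemma does so without losing admissibility. Its proof is a variation on Whitehead's lemma.

\begin{lemma}\label{lem:lift}
Let $M$ be a finitely generated $\Lambda$-module with endomorphisms $(s_x)_{x\in X}$, almost all zero, such that $t=1-\sum_xy_xs_x$ is bijective. Then there are a surjective morphism $\pi\colon\Lambda^m\to M$ and an admissible $m\times m$ matrix $S$ with $\pi S_x=s_x\pi$ for all $x$.
\end{lemma}

\begin{proof}
Choose a surjection $\pi_0\colon\Lambda^k\to M$. Lift $s_x$ and $t^{-1}s_x$ to matrices $P_x$ and $Q_x$, taken to be zero when $s_x=0$. Put
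\[
T=1-\sum_xy_xP_x,\qquad V=1+\sum_xy_xQ_x,\qquad C_x=TQ_x-P_x.
\]
Then $\pi_0C_x=0$, and $C=\sum_xy_xC_x$ equals $TV-1$. Set
\[
\pi=(\pi_0\ \ 0)\colon\Lambda^{2k}\to M,\qquad
S_x=\begin{pmatrix}P_x&-C_x\\-P_x&C_x-Q_x\end{pmatrix}.
\]
We have $\pi S_x=s_x\pi$, and
\[
1-\chi(S)=\begin{pmatrix}T&C\\1-T&V-C\end{pmatrix}
=\begin{pmatrix}1&0\\-1&1\end{pmatrix}
\begin{pmatrix}1&T\\0&1\end{pmatrix}
\begin{pmatrix}0&-1\\1&V\end{pmatrix}
\]
is a product of invertible matrices.
\end{proof}

\begin{remark}\label{rem:module}
For a realization of size $n$, let $M(S,\beta)\subset\Lambda^n$ be the span of all the vectors $S_\omega\beta_x$. This module, with the operators $S_x$, satisfies the hypotheses of Lemma~\ref{lem:lift}. It is finitely generated because these vectors have their entries in one finitely generated, hence noetherian, subring of $\Lambda$. It is stable under $(1-\chi(S))^{-1}$, which is a polynomial in $\chi(S)$ by the Cayley--Hamilton theorem.
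\end{remark}

\begin{thm}\label{thm:loc}
The set $\Rat$ is a subalgebra of $\Ser$ containing $\Pol$. Let $\psi\colon\Pol\to E$ be a morphism of $\Lambda$-algebras such that $1-\psi(S)$ is invertible for every admissible $S$. Then $\psi$ extends uniquely to a morphism $\Rat\to E$.
\end{thm}

\begin{proof}
Let $\mathcal L$ be the $\Lambda$-algebra obtained from $\Pol$ by universally adjoining inverses of the matrices $1-S$, for $S$ admissible. It has the stated universal property. We show that the natural morphism $\tau\colon\mathcal L\to\Ser$ is injective with image $\Rat$.

Formula~\eqref{eq:real} makes sense in $\mathcal L$. The elements of this form include the constants, the $z_x$, and the entries of $(1-S)^{-1}=1+(1-S)^{-1}S$. If $f$ and $f_1$ are of this form, then $f+f_1$ and $ff_1$ have the realizations
\begin{gather}
\left(c+c_1,\ (\alpha\ \ \alpha_1),\ \begin{pmatrix}S&0\\0&S_1\end{pmatrix},\ \begin{pmatrix}\beta\\\beta_1\end{pmatrix}\right),\label{eq:sum}\\
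\left(cc_1,\ (\alpha\ \ c\alpha_1),\ \begin{pmatrix}S&\beta\alpha_1\\0&S_1\end{pmatrix},\ \begin{pmatrix}c_1\beta\\\beta_1\end{pmatrix}\right).\label{eq:prod}
\end{gather}
So every element of $\mathcal L$ has a realization, and $\tau(\mathcal L)=\Rat$.

Suppose that $f\in\mathcal L$ is given by~\eqref{eq:real} and $\tau(f)=0$. Then $c=0$ and $\alpha S_\omega\beta_x=0$ for all $\omega$ and $x$, so $\alpha$ vanishes on $M(S,\beta)$. By Lemma~\ref{lem:lift} and Remark~\ref{rem:module}, there are a matrix $\pi$ over $\Lambda$ with image $M(S,\beta)$ and an admissible $\tilde S$ with $S\pi=\pi\tilde S$. Write $\beta=\pi\tilde\beta$ with $\tilde\beta$ linear. Both $1-S$ and $1-\tilde S$ are invertible over $\mathcal L$, and $\alpha\pi=0$. Therefore
\[
f=\alpha(1-S)^{-1}\pi\tilde\beta=\alpha\pi(1-\tilde S)^{-1}\tilde\beta=0.\qedhere
\]
\end{proof}

In particular $\chi$ extends to $\Rat$, by $\chi(f)=c+\alpha(1-\chi(S))^{-1}\chi(\beta)$. So $\Rat$ is a biaugmented algebra.

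\begin{corollary}\label{cor:UR}
The wire $U(\Rat)$ is a two-sided skew brace.
\end{corollary}

\begin{proof}
Let $f\in U(\Rat)$ have the realization $(1,\alpha,S,\beta)$. In $\Ser$,
\begin{equation}\label{eq:inverse}
f^{-1}=1-\alpha(1-S+\beta\alpha)^{-1}\beta .
\end{equation}
The determinant of $1-\chi(S)+\chi(\beta)\alpha$ is $\chi(f)\det(1-\chi(S))$, a unit of $\Lambda$. Hence $S-\beta\alpha$ is admissible and $f^{-1}\in U(\Rat)$.
\end{proof}

\begin{definition}
The \emph{Fox derivatives} $\partial_xf$ and $\partial^*_xf$ of a series $f$ are defined by
\begin{equation}\label{eq:fund}
f=\varepsilon(f)+\sum_x(\partial_xf)z_x=\varepsilon(f)+\sum_xz_x(\partial^*_xf).
\end{equation}
\end{definition}

These operators are $\Lambda$-linear and satisfy
\begin{equation}\label{eq:leibniz}
\partial_x(ff_1)=\varepsilon(f_1)\,\partial_xf+f\,\partial_xf_1,\qquad
\partial^*_x(ff_1)=(\partial^*_xf)f_1+\varepsilon(f)\,\partial^*_xf_1.
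\end{equation}
For $f$ as in~\eqref{eq:real} we have $\partial_xf=\alpha(1-S)^{-1}\beta_x$ and $\partial^*_xf=\alpha\beta_x+\alpha S_x(1-S)^{-1}\beta$. These lie in $\Rat$ and vanish for almost all $x$.

The derivatives also describe $\Rat$ without reference to realizations. Let $M(f)$ be the $\Lambda$-span of the series $\partial_{x_1}\cdots\partial_{x_k}f$ with $k\geq1$. Let $V(f)$ be their span over the field of fractions $\mathbb K$ of $\Lambda$. Finite dimensionality of $V(f)$ is the classical criterion for rationality over $\mathbb K$; see~\cite{BR}.

\begin{proposition}\label{pro:intrinsic}
Let $f\in\Ser$ involve only finitely many $z_x$ and $\bar x$. Then $f\in\Rat$ if and only if $V(f)$ is finite dimensional and the determinant of $t=1-\sum_xy_x\partial_x$ on $V(f)$ is a unit of $\Lambda$.
\end{proposition}

\begin{proof}
Suppose that $V(f)$ is finite dimensional. Finitely many coefficients then embed it in some $\mathbb K^d$. The generators of $M(f)$ go to vectors over a noetherian subring of $\Lambda$, so $M(f)$ is finitely generated. Every endomorphism of $M(f)$ is thus integral over the integrally closed domain $\Lambda$, and its characteristic polynomial on $V(f)$ has coefficients in $\Lambda$. By Cayley--Hamilton, it is bijective on $M(f)$ exactly when its determinant is a unit. So the stated condition means that $M(f)$ is finitely generated and $t$ is bijective on it.

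If $f$ is given by~\eqref{eq:real}, the map $v\mapsto\alpha(1-S)^{-1}v$ sends $M(S,\beta)$ onto $M(f)$ and turns $S_x$ into $\partial_x$. By Remark~\ref{rem:module}, $M(f)$ is finitely generated and $t$ is onto. Then $t$ is also injective, as $V(f)$ is finite dimensional.

Conversely, apply Lemma~\ref{lem:lift} to $M(f)$ and the $\partial_x$. Put $\alpha=\varepsilon\pi$ and choose $\beta_x$, almost all zero, with $\pi\beta_x=\partial_xf$. The coefficient of $z_{x_1}\cdots z_{x_k}$ in $f$ is
\[
\varepsilon(\partial_{x_1}\cdots\partial_{x_k}f)=\alpha S_{x_1}\cdots S_{x_{k-1}}\beta_{x_k}.
\]
So $(\varepsilon(f),\alpha,S,\beta)$ is a realization of $f$.
\end{proof}

\section{Free two-sided skew braces}\label{sec:free}

\begin{notation}
Let $F_w(X)$ be the free wire and $\Fts(X)$ the free two-sided skew brace on $X$. To treat them together, we let $(W,E)$ stand for either of the pairs
\[
(F_w(X),\Pol)\qquad\text{and}\qquad(\Fts(X),\Rat).
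\]
Let $p_1$ and $p_2$ be the morphisms from $W$ onto the trivial and the almost trivial skew brace on $F$ that fix $X$. Let $p_3\colon W\to U(E)$ be the morphism with $p_3(x)=1+z_x$. For the second pair, it exists by Corollary~\ref{cor:UR}. We write $K=K(W)$.
\end{notation}

\begin{lemma}\label{lem:split}
The maps $p_1$ and $p_2$ induce the same isomorphism $A(W)\cong A$. The map $(p_1,p_2)$ restricts to an isomorphism $[K,K]\to[N,N]\times[N,N]$.
\end{lemma}

\begin{proof}
The trivial skew brace $W/W^2$ is generated by $X$ as a group, and $p_1$ maps it to $F$ fixing $X$. So $\ker p_1=W^2$. Likewise $\ker p_2=W^2_\op$. The generators of $W^2$ are sent by $p_2$ to the commutators of $F$, so $p_2(W^2)=N$. Likewise $p_1(W^2_\op)=N$. Hence $K=p_1^{-1}(N)=p_2^{-1}(N)$. The two induced isomorphisms agree on $X$, which proves the first claim.

By Proposition~\ref{pro:known}, $[K,K]=[W^2,W^2]\star[W^2_\op,W^2_\op]$. The surjection $p_2\colon W^2\to N$ has the central kernel $I(W)$, and it splits because $N$ is a free group. So $W^2\cong I(W)\times N$, and $p_2$ maps $[W^2,W^2]$ isomorphically onto $[N,N]$, while $p_1$ is trivial on it. The same holds for $W^2_\op$ with $p_1$ and $p_2$ exchanged.
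\end{proof}

\begin{proposition}\label{pro:third}
The morphism $p_3\colon W\to U(E)$ is surjective with kernel $[K,K]$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:split}, $E(W)$ is an algebra over $\Lambda$. We have $\chi(p_3(u))=\bar u$, since this holds on $X$. So the linear extension of $p_3$ kills the elements $r(u,v,w)$. It induces a morphism of biaugmented algebras $\theta\colon E(W)\to E$ with $\theta j=p_3$. By Proposition~\ref{pro:lin}, it suffices to show that $\theta$ is bijective.

Define $\psi\colon\Pol\to E(W)$ by $\psi(z_x)=j(x)-1$. It commutes with $\varepsilon$ and $\chi$. We claim that for $W=\Fts(X)$ it extends to $\Rat$. Let $J=\ker\varepsilon\cap\ker\chi\subset E(W)$. By Proposition~\ref{pro:lin}, $1+J$ is contained in $j(W)$, which consists of units. So $J$ lies in the Jacobson radical, and a square matrix sent to $1$ by both $\varepsilon$ and $\chi$ is invertible. For an admissible $S$, put
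\[
T=1-\chi(S),\qquad P=1-\psi(S),\qquad Q=1+T^{-1}\psi(S).
\]
Then $\varepsilon(P)=\varepsilon(Q)=1$, $\chi(P)=T$ and $\chi(Q)=T^{-1}$. Hence $PQ$ and $QP$ are invertible, and so is $P$. The claim follows from Theorem~\ref{thm:loc}.

In both cases we now have $\psi\colon E\to E(W)$. Algebra morphisms defined on $E$ are determined by their values on the $z_x$. So $\psi$ commutes with $\varepsilon$ and $\chi$, and $\theta\psi=\mathrm{id}$. The morphisms $\psi p_3$ and $j$ from $W$ to $U(E(W))$ agree on $X$, so they are equal. Since $j(W)$ spans $E(W)$, the map $\psi$ is onto, and $\theta$ is its inverse.
\end{proof}

It remains to see how the three morphisms are related. Let $D_x\colon F\to\Lambda$ be the abelianized Fox derivative. It is determined by $D_x(gh)=D_xg+\bar g\,D_xh$ and by its values, $1$ at $x$ and $0$ at the other generators. We need two classical facts~\cite{Fox,Mag}. First, $\sum_xy_xD_xg=\bar g-1$. Second, $D_xg=0$ for all $x$ if and only if $g\in[N,N]$.

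\begin{definition}
Let $\mathcal B(X)$ be the set of triples $(g,h,f)\in F\times F\times\Rat$ such that
\begin{equation}\label{eq:linear}
\varepsilon(f)=1,\qquad\chi(\partial_xf)=D_xg,\qquad\chi(\partial^*_xf)=D_xh\qquad\text{for all }x\in X.
\end{equation}
\end{definition}

Applying $\chi$ to~\eqref{eq:fund} shows that such a triple satisfies $\chi(f)=\bar g=\bar h$. In particular $f\in U(\Rat)$.

\begin{thm}\label{thm:main}
For every set $X$, the operations
\begin{align*}
(g,h,f)\star(g_1,h_1,f_1)&=(gg_1,\ hh_1,\ f+\bar g(f_1-1)),\\
(g,h,f)\circ(g_1,h_1,f_1)&=(gg_1,\ h_1h,\ ff_1)
\end{align*}
make $\mathcal B(X)$ the free two-sided skew brace on the elements $(x,x,1+z_x)$, $x\in X$. The triples in which $f$ is a polynomial form the free wire on the same elements. In particular, the canonical morphism $F_w(X)\to\Fts(X)$ is injective.
\end{thm}

\begin{proof}
Let $G$ be the group $\Lambda\rtimes A$, with product $(m,a)(m_1,a_1)=(m+am_1,aa_1)$. For each $x$, the map $g\mapsto(D_xg,\bar g)$ is a group morphism $F\to G$. By linearity and~\eqref{eq:leibniz}, the maps
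\[
f\mapsto(\chi(\partial_xf),\chi(f))\qquad\text{and}\qquad f\mapsto(\chi(\partial^*_xf),\chi(f))
\]
are morphisms from $U(\Rat)$ to the trivial and to the almost trivial skew brace on $G$ respectively. Consider the product of the trivial skew brace on $F$, the almost trivial one, and $U(\Rat)$. Inside it, $\mathcal B(X)$ is an intersection of equalizers of morphisms. So it is a two-sided skew brace with the stated operations.

The set $\mathcal B(X)$ contains each $(x,x,1+z_x)$. Hence $\Phi=(p_1,p_2,p_3)$ maps $W$ into $\mathcal B(X)\cap(F\times F\times E)$. We show that it is a bijection onto this set. An element of $\ker\Phi$ lies in $[K,K]$ by Proposition~\ref{pro:third}, so it is trivial by Lemma~\ref{lem:split}.

Let $(g,h,f)\in\mathcal B(X)$ with $f\in E$. By Proposition~\ref{pro:third} there is $u\in W$ with $p_3(u)=f$. Then $\Phi(u)^{-1}\star(g,h,f)$ is an element of $\mathcal B(X)$ of the form $(g_1,h_1,1)$. By~\eqref{eq:linear}, all $D_xg_1$ and $D_xh_1$ vanish, so $g_1,h_1\in[N,N]$. By Lemma~\ref{lem:split} and Proposition~\ref{pro:third}, $(g_1,h_1,1)=\Phi(k)$ for some $k\in[K,K]$. Hence $(g,h,f)=\Phi(u\star k)$.
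\end{proof}

\begin{remark}
When $X$ has two distinct elements $x_1,x_2$, two features of the commutative case are lost. First, the series does not determine the element, since $p_3$ has kernel $[N,N]\times[N,N]$. Second, fractions $u\circ v'$ with $u,v\in F_w(X)$ do not exhaust $\Fts(X)$. Indeed, $x_1'\circ x_2=u\circ v'$ would give $(1+z_{x_2})p_3(v)=(1+z_{x_1})p_3(u)$. This is impossible for non-zero polynomials, because the $1+z_x$ freely generate $\Pol$.
\end{remark}

\begin{corollary}\label{cor:word}
For each finite $X$, the word problem of $\Fts(X)$ is solvable in deterministic polynomial time. Whether an identity, in any number of variables, holds in all two-sided skew braces can be decided in randomized polynomial time with one-sided error.
\end{corollary}

\begin{proof}
It suffices to decide whether $w=e$, where $w$ is a term of length $n$ in the generators, the two operations and the two inversions. The words $p_1(w)$ and $p_2(w)$ have length at most $n$ and are tested by free reduction. By Theorem~\ref{thm:main}, it remains to test whether $p_3(w)=1$.

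We build a realization $(1,\alpha,S,\beta)$ of $p_3(w)$ recursively, starting from $(1,1,0,z_x)$ for a generator. For $\circ$ and its inversion we use~\eqref{eq:prod} and~\eqref{eq:inverse}. For $f\star f_1$ we use the matrix and column of~\eqref{eq:sum} with the row $(\alpha\ \ \chi(f)\alpha_1)$. For $\inv_\star(f)$ we replace $\alpha$ by $-\chi(f)^{-1}\alpha$. At each step $\chi(f)$ is a monomial of $A$ with exponents at most $n$ in absolute value.

The resulting realization has size at most $n$, and each entry of $\beta$ is a variable. Each entry of $\alpha$ is a signed monomial with exponents at most $n^2$ in absolute value. Each entry of $S_x$ is a sum of at most $n$ such monomials.

Over $\mathbb K$, the span of the $S_\omega\beta_x$ is already reached by the words $\omega$ of length less than $n$. So if $p_3(w)\neq1$, some coefficient $\alpha S_\omega\beta_x$ is a non-zero Laurent polynomial with exponents at most $n^3$ in absolute value. It is non-zero at some point of the grid $\{1,\dots,2n^3+1\}^X$, which has polynomial size for fixed $X$.

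At a given point, $\alpha$, $S_x$ and $\beta_x$ become rational matrices of polynomial bit size. We use the standard zero test for rational series~\cite{BR}. Starting from the $\beta_x$, apply the $S_x$ repeatedly, keeping only vectors independent of those already kept. This yields a basis of the span of the $S_\omega\beta_x$, made of at most $n$ such vectors with $|\omega|<n$. We then check whether $\alpha$ vanishes on it. This proves the first assertion.

For the second, at most $n$ variables occur. After multiplication by a monomial, the coefficient above is a polynomial of total degree at most $2n^4$. By the Schwartz--Zippel lemma, it is non-zero with probability at least $1/2$ at a random point with coordinates in $\{1,\dots,4n^4\}$. We run the test at that point.
\end{proof}

\begin{corollary}\label{cor:res}
Let $p$ be a prime. Every element of $\Fts(X)$ other than $e$ has non-trivial image in a finite quotient of $p$-power order. Hence an identity valid in all two-sided skew braces of $p$-power order is valid in all two-sided skew braces.
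\end{corollary}

\begin{proof}
An element involves finitely many generators. Sending the others to $e$, we may assume that $X$ is finite. Let $(g,h,f)\neq(1,1,1)$. If $g\neq1$ or $h\neq1$, we use that $F$ is residually a finite $p$-group.

Otherwise $f\neq1$. Let $\mathfrak m$ be the ideal of $\Lambda$ generated by $p$ and the $y_x$. Let $Q_k$ be the ring obtained from $\Ser$ by reducing coefficients modulo $\mathfrak m^k$ and discarding the words of length at least $k$. It is a finite local ring with residue field $\mathbb F_p$. By Krull's intersection theorem, $f$ differs from $1$ in $Q_k$ for large $k$.

Map $U(\Rat)$ to $Q_k\times Q_k$ by sending $f_1$ to the class of $(f_1,\chi(f_1))$. By the formulas of Definition~\ref{def:U}, both operations descend to the image, which is therefore a quotient skew brace. Its circle group consists of pairs of units congruent to $1$ modulo the maximal ideal, so it is a finite $p$-group.
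\end{proof}

\end{document}
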